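\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pical}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\title[Non-reciprocal velocity interactions]{Existence and non-existence of equilibria\\ in a Cucker-Smale Mean Field Game\\ with non-reciprocal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santambrogio and Shim proved that their deterministic mean field game with velocity interactions has an equilibrium when the interaction kernel is even. We prove existence for kernels with no symmetry, under explicit conditions on the data. We then show that some condition is necessary: in $\R^d$, for every $d\geq2$, there is a game with a smooth, bounded and uniformly positive kernel which has no equilibrium, even in mixed strategies.
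\end{abstract}

\maketitle

\section{Introduction}

This paper is about the role of symmetry in a model of Santambrogio and Shim \cite{SS}, which brings the alignment mechanism of Cucker and Smale \cite{CS} into the theory of Mean Field Games (MFG, see \cite{LL,HMC}). A crowd is a probability measure $Q$ on curves, with prescribed initial distribution $m_0$, and each agent minimizes
\begin{equation}\label{F}
F(\gamma,Q)=\int_0^T\Big(\frac\delta2|\gamma'|^2+\frac\lambda2\int\eta(\gamma-\omega)|\gamma'-\omega'|^2dQ(\omega)\Big)dt+\Psi(\gamma(T)).
\end{equation}
The main result of \cite{SS} (Theorem 3.1 there) gives an equilibrium when $\eta(z)=\eta(-z)$, that is, when any two agents pay the same attention to each other. This excludes, for instance, pedestrians in a corridor who care more about the people ahead than about those behind. Evenness is used to obtain equilibria as minimizers of a global energy. The authors explain that they could not find the compactness needed for a fixed point argument, and it is natural to ask whether the theorem holds for every kernel.

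To our knowledge, later work leaves this question open. Mazanti, Pfeiffer and Sadeghi Arjmand \cite{MPS} extend the variational method to general pairwise costs and free final time, still assuming symmetry; see \cite{HS} for a related potential game with diffusion. For first-order MFG of controls with no potential structure, Graber and Mayorga \cite{GM} treat state constraints when the Lagrangian is Lipschitz in the joint law of positions and velocities, with a small constant. The quadratic cost \eqref{F} does not have this property. Bonnans, Gianatti and Pfeiffer \cite{BGP} consider interactions of the controls through a price. In the presence of diffusion, Kobeissi \cite{Kob} proves existence for non-monotone models under a contraction assumption and a further condition, such as small parameters or a short horizon.

Our first result is that a bound on the kinetic energy of the equilibria themselves implies existence. This requires only continuity of $\eta$, and allows for a boundary. The point is that the fast oscillations of optimal velocities obey a maximum principle, which gives strong compactness. We deduce that an equilibrium exists, for every $T$, as soon as
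\[
\lambda\sup_y\int\eta(x-y)\,dm_0(x)<\delta .
\]
If $m_0$ has no atoms, this covers kernels of any shape and height whose range is short enough. Without boundary, the right-hand side can be increased by $\lambda\inf_z(\eta(z)+\eta(-z))$. Again without boundary, and for Lipschitz $\Psi$, we also treat $C^1$ kernels whose odd part is small.

Our second and main result is that the answer to the above question is negative. For all $d\geq2$ and $\delta,\lambda,T>0$ we construct a game on $\R^d$ with no equilibrium. Its data satisfy all the assumptions of the existence and regularity results of \cite{SS}, except evenness. Non-existence is known for some linear-quadratic games, where the cost is unbounded in the state (see Lacker \cite{Lac}), but the mechanism here is different. Three populations sit at the vertices of an expanding triangle. Along each of two sides, the two populations move together in the normal direction and each prefers to be slightly ahead of the other. The incentive is quadratic in their relative velocity, which is produced by the race on the other side. This leads to a Riccati equation which blows up backward in time. Most of the work goes into excluding every other behavior, including all the ways in which the populations could split.

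The paper is organized as follows. Section 2 describes the model and collects two preliminary lemmas. Section 3 contains the fixed point argument and ends with the existence result, Theorem \ref{exist}. Section 4 constructs and analyzes the counterexample, and ends with Theorem \ref{nonexist}. Section 5 lists what remains open.

\section{The model: velocity interactions without reciprocity}

The following standing assumptions are in force throughout.
\begin{itemize}
\item $\Omega$ is $\R^d$, the flat torus, a compact convex set, or the closure of a bounded $C^1$ domain. In the first two cases we say that it has no boundary.
\item $\delta,\lambda,T>0$ and $m_0\in\pical(\Omega)$.
\item $\eta:\R^d\to[0,\infty)$ is continuous and bounded (and periodic in the case of the torus).
\item $\Psi\in L^1(m_0)$ is continuous, and either bounded or Lipschitz.
\end{itemize}
Let $\Gamma=C([0,T];\Omega)$, with the uniform topology. We write $\|\cdot\|$ for the norm of $L^2(0,T)$ and set $E(Q)=\int\|\gamma'\|^2dQ(\gamma)$. Curves outside $H^1$ have infinite energy and cost. A curve is \emph{optimal} for a cost if it minimizes it among curves with the same initial point.

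\begin{definition}
A measure $Q\in\pical(\Gamma)$ with initial distribution $m_0$ is an equilibrium if $E(Q)<\infty$ and every $\gamma\in\spt(Q)$ is optimal for $F(\cdot,Q)$.
\end{definition}

This is the notion used in \cite{SS}, because $E(Q)$ is finite if and only if $\int F(\gamma,Q)dQ(\gamma)$ is. The mass starting from one point may split among many curves.

The next lemma is an abstract form of an argument used in \cite[Section 4.3]{SS} to bound velocities.

\begin{lemma}\label{max}
Let $Q$ be a probability measure and $0\leq k(\gamma,\omega)\leq K$ a measurable kernel. Let $f,h\in L^1(Q)$, with $h\geq0$, satisfy
\[
\delta f(\gamma)+\int k(\gamma,\omega)\big(f(\gamma)-f(\omega)\big)dQ(\omega)\leq h(\gamma)\quad\text{a.e.}
\]
Then $\delta f\leq\operatorname{ess\,sup}h$ and $\delta f\leq h+\frac K\delta\int h\,dQ$ a.e.
\end{lemma}
\begin{proof}
If $h=0$, then $f\leq\int kf\,dQ/(\delta+\int k\,dQ)$, so $S=\operatorname{ess\,sup}f_+$ is finite. The same inequality gives $S\leq KS/(\delta+K)$, hence $S=0$. In general, we reduce to this case by subtracting from $f$ either $\delta^{-1}\operatorname{ess\,sup}h$ or $\delta^{-1}h+K\delta^{-2}\int h\,dQ$.
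\end{proof}

\begin{lemma}\label{EL}
Suppose that $\Omega$ has no boundary, that $\eta\in C^1$ has bounded gradient and that $\Psi$ is $\ell$-Lipschitz. Let $Q$ be an equilibrium and $M_2(t)=\int|\omega'(t)|^2dQ(\omega)$. For each $\gamma\in\spt(Q)$ there is an absolutely continuous function $p_\gamma$ such that, a.e.,
\begin{equation}\label{p}
\begin{aligned}
p_\gamma&=\delta\gamma'+\lambda\int\eta(\gamma-\omega)(\gamma'-\omega')\,dQ(\omega),\\
p_\gamma'&=\frac\lambda2\int\nabla\eta(\gamma-\omega)|\gamma'-\omega'|^2dQ(\omega).
\end{aligned}
\end{equation}
We have $|p_\gamma(T)|\leq\ell$, and $p_\gamma(T)=-\nabla\Psi(\gamma(T))$ if $\Psi\in C^1$. Moreover
\begin{gather*}
\int_t^T|\gamma'|^2\leq C\Big(\ell^2T+\int_t^TM_2\Big),\\
\delta|\gamma'(t)|\leq\sup_{\omega\in\spt(Q)}|p_\omega(t)|\leq C\Big(\ell+\ell^2T+\int_t^TM_2\Big),
\end{gather*}
where $C$ depends only on $\delta$ and on upper bounds for $\lambda$ and $\|\eta\|_{C^1}$.
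\end{lemma}
\begin{proof}
Call $p\in L^2$ and $f\in L^1$ the right-hand sides in \eqref{p}. Optimality gives $|\int_0^T(p\cdot h'+f\cdot h)|\leq\ell|h(T)|$ for all smooth $h$ with $h(0)=0$. If $\Psi\in C^1$, the integral equals $-\nabla\Psi(\gamma(T))\cdot h(T)$. This proves \eqref{p} and the final conditions.

The first estimate follows from Young's inequality, after comparing $\gamma$ with the curve which stops at time $t$. Integrating $p_\gamma'$ then bounds $p_\gamma$. Lemma \ref{max}, applied to $\gamma'(t)\cdot e$ for unit vectors $e$, bounds $\gamma'(t)$ for a.e. $(t,\gamma)$. This bound is stable under uniform limits of curves, so it holds on all of $\spt(Q)$.
\end{proof}

\section{Fixed point framework}

\subsection{From energy bounds to equilibria}
We follow the Lagrangian fixed point scheme of \cite{CC,MS}, with two changes. The velocities of the other agents are averaged over short time intervals. Also, in the spirit of the Leray-Schauder method, the interaction is switched off when the energy is large.

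For $\lambda'\in[0,\lambda]$ and $\mathbb Q\in\pical(\Gamma\times L^2)$ set
\[
F(\gamma;\lambda',\mathbb Q)=\frac\delta2\|\gamma'\|^2+\Psi(\gamma(T))+\frac{\lambda'}2\int\!\!\int_0^T\eta(\gamma-\omega)|\gamma'-w|^2dt\,d\mathbb Q(\omega,w).
\]
Fix $M>0$. If $\lambda'\int\|w\|^2d\mathbb Q\leq\lambda(M+1)$, the direct method gives an optimal curve from every point. By comparison with a constant curve, all optimal curves then lie in $\Gamma_1=\{\gamma:\gamma'\in B\}$, where $B\subset L^2$ is a closed ball centered at $0$ which depends only on $M$ and the data. We give $\Gamma_1$ the uniform topology and $B$ the strong topology.

If $\Omega$ is a $C^1$ domain, we cover it by finitely many $C^1$ charts $\phi$ in which it is convex, with $D\phi$ and $D\phi^{-1}$ bounded and uniformly continuous. In the other cases we take $\phi=\mathrm{id}$.

\begin{lemma}\label{stab}
Let $\lambda_n\to\lambda'$, let $\mathbb Q_n\to\mathbb Q$ weakly in $\pical(\Gamma\times B)$, and let $\gamma_n\to\gamma$ in $\Gamma_1$. If each $\gamma_n$ is optimal for $F(\cdot;\lambda_n,\mathbb Q_n)$, then $\gamma$ is optimal for $F(\cdot;\lambda',\mathbb Q)$.
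\end{lemma}
\begin{proof}
The integral $\int_0^T\eta(\gamma-\omega)|\gamma'-w|^2$ is lower semicontinuous on $\Gamma_1\times\Gamma\times B$. Hence $F(\gamma;\lambda',\mathbb Q)\leq\liminf F(\gamma_n;\lambda_n,\mathbb Q_n)$. The same integral is bounded and jointly continuous when $\gamma$ varies in a bounded subset of $H^1$ with the strong topology. So it suffices to approximate, strongly in $H^1$, any curve $\xi\in H^1$ starting from $x=\gamma(0)$ by curves $\xi_n$ starting from $x_n=\gamma_n(0)$. Put $\ve_n=|x_n-x|+1/n$, and define $\xi_n=\xi$ on $[\ve_n,T]$ and
\[
\phi(\xi_n(t))=\frac t{\ve_n}\phi(\xi(t))+\Big(1-\frac t{\ve_n}\Big)\phi(x_n)\quad\text{for }t\leq\ve_n .
\]
Then $\int_0^{\ve_n}|\xi_n'|^2\leq C\ve_n+C\int_0^{\ve_n}|\xi'|^2\to0$.
\end{proof}

Let $\Pi_n$ be the orthogonal projection of $L^2$ onto the functions which are constant on the dyadic intervals of length $2^{-n}T$. Let $\tau:\R_+\to[0,1]$ be continuous, equal to $1$ on $[0,M]$ and to $0$ on $[M+1,\infty)$. For $Q\in\pical(\Gamma_1)$ define
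\[
\lambda_n(Q)=\lambda\,\tau\Big(\int\|\Pi_n\omega'\|^2dQ\Big),\qquad
F_n(\cdot,Q)=F\big(\cdot;\lambda_n(Q),(\omega,\Pi_n\omega')_\#Q\big).
\]
The set $\mathcal Q$ of measures in $\pical(\Gamma_1)$ with initial distribution $m_0$ is convex, closed and tight, hence compact.

\begin{lemma}\label{kak}
For every $n$ there is $Q_n\in\mathcal Q$ whose support consists of optimal curves for $F_n(\cdot,Q_n)$.
\end{lemma}
\begin{proof}
Let $\mathcal O(Q)$ be the set of measures in $\mathcal Q$ supported on optimal curves for $F_n(\cdot,Q)$. The map $\omega\mapsto\Pi_n\omega'$ is continuous from $\Gamma_1$ to $B$. Every point in the support of a weak limit is a limit of points in the supports of the approximating measures. Thus $\mathcal O$ has closed graph, by Lemma \ref{stab}. The same lemma shows that the set of optimal curves starting from $x$ is compact and upper semicontinuous in $x$. It therefore has a Borel selection, and the image of $m_0$ under this selection belongs to $\mathcal O(Q)$. So $\mathcal O$ has non-empty convex values, and the Kakutani-Fan-Glicksberg theorem gives a fixed point.
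\end{proof}

The following compactness property is the key step.

\begin{lemma}\label{osc}
We have $\lim_{m\to\infty}\sup_{n\geq m}\int\|\gamma'-\Pi_m\gamma'\|^2dQ_n(\gamma)=0$.
\end{lemma}
\begin{proof}
Fix $n\geq m$, with $m$ large, and a dyadic interval $I$ of length $2^{-m}T$ with left endpoint $t_0$. Set
\begin{gather*}
f(\gamma)=\int_I|\gamma'-\Pi_m\gamma'|^2,\qquad K_I(\gamma)=\int_I|\gamma'|^2,\qquad\theta=\frac\delta{\delta+\lambda\sup\eta},\\
k(\gamma,\omega)=\lambda_n(Q_n)\,\eta(\gamma(t_0)-\omega(t_0)),\qquad a(\gamma)=\int k(\gamma,\omega)\,dQ_n(\omega).
\end{gather*}
For $\gamma\in\spt(Q_n)$ the set $\gamma(I)$ has diameter $O(2^{-m/2})$, so it lies in one chart. Let $c$ be the affine function which agrees with $\phi(\gamma)$ at the ends of $I$. Define an admissible competitor $\xi$ by $\phi(\xi)=(1-\theta)\phi(\gamma)+\theta c$ on $I$, and $\xi=\gamma$ elsewhere. On $I$,
\[
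\xi'=\gamma'-\theta(\gamma'-\Pi_m\gamma')+r,\qquad\int_I|r|^2\leq o(1)K_I(\gamma),
\]
uniformly as $m\to\infty$.

In the inequality $F_n(\gamma,Q_n)\leq F_n(\xi,Q_n)$ we drop $r$ and freeze the kernel at time $t_0$. The error is at most
\[
h(\gamma)=\int\ve_m(\gamma(0),\omega(0))\big(K_I(\gamma)+K_I(\omega)\big)dQ_n(\omega).
\]
Here the functions $\ve_m$ do not depend on $n$ or $I$, are uniformly bounded, and tend to $0$ pointwise, since $\eta$ is bounded and locally uniformly continuous. Expanding the squares, we get
\[
\Big(\theta-\frac{\theta^2}2\Big)(\delta+a)f(\gamma)\leq\theta\int k(\gamma,\omega)\int_I\Pi_n\omega'\cdot(\gamma'-\Pi_m\gamma')\,dt\,dQ_n(\omega)+h(\gamma).
\]
In the inner integral we may replace $\Pi_n\omega'$ by $\Pi_n(\omega'-\Pi_m\omega')$, so this integral is at most $\frac12(f(\gamma)+f(\omega))$. Since $\theta(\delta+a)\leq\delta$, it follows that
\[
\delta f(\gamma)+\int k(\gamma,\omega)\big(f(\gamma)-f(\omega)\big)dQ_n(\omega)\leq\frac2\theta h(\gamma).
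\]
Lemma \ref{max} gives $\int f\,dQ_n\leq C\int h\,dQ_n$. Summing over $I$, we bound the integral in the statement by $C\iint\ve_m\,dm_0\,dm_0$, which tends to $0$.
\end{proof}

\begin{proposition}\label{cont}
Suppose that $E(Q)\leq M$ for every equilibrium $Q$ of every game obtained by replacing $\lambda$ with some $\lambda'\in[0,\lambda]$. Then the original game has an equilibrium.
\end{proposition}
\begin{proof}
Along a subsequence $Q_n\to Q\in\mathcal Q$. For fixed $m$ we have $(\omega,\Pi_m\omega')_\#Q_n\to(\omega,\Pi_m\omega')_\#Q$, and $\|\Pi_n\omega'-\Pi_m\omega'\|\leq\|\omega'-\Pi_m\omega'\|$ for $n\geq m$. By Lemma \ref{osc},
\[
(\omega,\Pi_n\omega')_\#Q_n\to(\omega,\omega')_\#Q\quad\text{in }\pical(\Gamma\times B).
\]
In particular $\lambda_n(Q_n)\to\lambda'=\lambda\tau(E(Q))$. By Lemma \ref{stab}, $Q$ is an equilibrium for the parameter $\lambda'$. Hence $E(Q)\leq M$, and so $\lambda'=\lambda$.
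\end{proof}

\subsection{Existence of equilibria}
Write $\eta=\eta^s+\eta^o$ for the decomposition into even and odd parts, and set
\[
\alpha=\inf_z\big(\eta(z)+\eta(-z)\big),\qquad\beta=\sup_y\int\eta(x-y)\,dm_0(x).
\]

\begin{theorem}\label{exist}
Under the standing assumptions, an equilibrium exists in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda\beta<\delta$;
\item[(ii)] $\Omega$ has no boundary and $\lambda(\beta-\alpha)<\delta$;
\item[(iii)] $\Omega$ has no boundary, $\eta\in C^1$ has bounded gradient, $\Psi$ is $\ell$-Lipschitz with $\ell>0$, and
\[
\|\eta^o\|_{C^1}\,\ell T(1+\ell T)\leq c,
\]
where $c>0$ depends only on $\delta$, $\lambda$ and an upper bound for $\|\eta\|_{C^1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We bound $E(Q)$ for an arbitrary equilibrium $Q$. The bounds remain uniform when $\lambda$ is decreased, so Proposition \ref{cont} applies.

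\emph{Cases (i) and (ii).} Let $\bar v=\int\gamma'dQ$ and $W=\int|\gamma'-\bar v|^2dQ$, so that $E(Q)=\int_0^T(W+|\bar v|^2)$. Compare each $\gamma$ with $\gamma(0)+\theta\int_0^t\bar v$ and integrate with respect to $Q$. Since $\gamma(0)$ has law $m_0$, we get
\begin{multline*}
\int_0^T\big((\delta+\lambda\alpha)W+\delta|\bar v|^2\big)\\
\leq\int_0^T\Big(\lambda\beta W+\big(\delta\theta^2+\lambda\beta(1-\theta)^2\big)|\bar v|^2\Big)+C\big(1+\sqrt{E(Q)}\big).
\end{multline*}
In case (i) we take $\theta=0$, which is admissible in every domain. In case (ii) we take $\theta=\lambda\beta/(\delta+\lambda\beta)$, so that the coefficient of $|\bar v|^2$ on the right is $\delta\theta<\delta$. In both cases $E(Q)$ is bounded.

\emph{Case (iii).} Let $\ve=\|\eta^o\|_{C^1}$. We view $v(t)=(\gamma'(t))_\gamma$ and $p(t)=(p_\gamma(t))_\gamma$ as elements of $L^2(Q)$, with norm $|\cdot|_2$, and set $S(t)=\|v(t)\|_{L^\infty(Q)}$. The operators
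\[
A_tf(\gamma)=\delta f(\gamma)+\lambda\int\eta^s(\gamma(t)-\omega(t))\big(f(\gamma)-f(\omega)\big)dQ(\omega)
\]
are self-adjoint, with $\delta\leq A_t\leq C$. By Lemma \ref{EL}, $A_t$ and $p(t)$ are Lipschitz in $t$. Put $u=A_t^{-1}p$ and $H=\frac12\langle p,u\rangle$. Lemma \ref{max} gives $|v|_2\leq C|p|_2$, so $|u|_2^2+|v|_2^2\leq CH$. Also $|u-v|_2\leq C|p-A_tv|_2\leq C\ve|v|_2$.

We have $H'=\langle u,p'\rangle-\frac12\langle u,A_t'u\rangle$ a.e. Writing $[f]=f(\gamma)-f(\omega)$ and using that $\nabla\eta^s$ is odd, we find
\[
H'=\iint\Big(\frac\lambda4\nabla\eta^s\cdot\big([u]\,|[v]|^2-[v]\,|[u]|^2\big)+\frac\lambda2\nabla\eta^o\cdot u(\gamma)\,|[v]|^2\Big)dQ\,dQ.
\]
Hence $|H'|\leq C\ve SH$, while $H(T)\leq\ell^2/(2\delta)$. As long as $H\leq\ell^2/\delta$ on $[t,T]$, Lemma \ref{EL} gives $S\leq C\ell(1+\ell T)$ there, and so $H(t)\leq e^{Cc}\ell^2/(2\delta)$. If $e^{Cc}<2$, we conclude by continuity that $H\leq\ell^2/\delta$ on $[0,T]$. This bounds $E(Q)$.
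\end{proof}

\begin{remark}
Let $\Omega\subset\R^d$ and $\eta=\eta_0(\cdot/r)$, with $\eta_0$ vanishing at infinity. If $m_0$ has no atoms, then $\beta\to0$ as $r\to0$, so (i) holds for small $r$. Condition (ii) holds for all $\delta,\lambda,T$ and $m_0$ if $\sup\eta\leq2\inf\eta$, or if $\eta^s$ is constant.
\end{remark}

\section{Analysis of a game without equilibria}

\subsection{The data}
We take $\Omega=\R^2$, $\delta=1$, $\lambda=6$ and $T\in[98,200]$, and we fix $\kappa\in(0,\frac1{10}]$. There are three large parameters, chosen in this order: $D$, then $R$, then $L$. Constants called $C$ depend only on $\kappa$. Constants called $C_D$, and those implicit in $O(\cdot)$, may also depend on $D$. Constants called $\Lambda$ may depend on $\kappa$, $D$ and $R$. None of them depends on $L$.

Let $\e_1,\e_2$ be the canonical basis, $\e_3=0$ and $\one=\e_1+\e_2$. Coordinates are written as superscripts. Set
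\[
(\mu_1,\mu_2,\mu_3)=(1,1,4),\qquad m_0=\frac16\sum_{i=1}^3\mu_i\,\delta_{100L(5\cdot\one-\e_i)} .
\]
The three cones $U_i=\bigcup_{b>0}\overline B\big(b(5\cdot\one-\e_i),b/50\big)$ meet the unit circle in disjoint closed arcs. So we can fix a smooth Lipschitz function $\Psi$, homogeneous of degree one outside the unit disc, with
\[
-\nabla\Psi=\one-\e_i\quad\text{on }U_i\cap\{|x|\geq1\}.
\]
For $i\neq j$ we define a vector $n_{ij}=n_{ji}$ orthogonal to $\e_j-\e_i$ by
\[
n_{23}=\e_1,\qquad n_{13}=\e_2,\qquad n_{12}=\one/R .
\]
Let $r_1=r_2=1$ and $r_3=1+2/R$. We choose smooth functions $g_{ij}$ on $\R$, constant near $+\infty$ and near $-\infty$, with
\begin{equation}\label{core}
\mu_j\,g_{ij}(s)=1+e^{-r_is}\quad\text{for }|s|\leq D+2 .
\end{equation}
Setting $\zeta_{ij}(s)=-g_{ij}'(s)-g_{ji}'(-s)$, we require that for all $s$
\begin{gather}
\tfrac14\leq g_{ij}(s)\leq1.1R,\qquad|g_{ij}(s)-g_{ji}(-s)|\leq\kappa R,\label{g1}\\
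|g_{ij}'(s)|\leq C\zeta_{ij}(s)\leq C_D,\label{g2}\\
g_{ij}(s)+g_{ji}(-s)\geq1.9R\,\big(1-4\zeta_{ij}(s)\big).\label{g3}
\end{gather}
These conditions hold for $|s|\leq D+2$, where $\zeta_{ij}\geq\frac14$. For each ordered pair it remains to extend $A(s)=g_{ij}(s)$ and $B(s)=g_{ji}(-s)$ to $s\geq D+2$. We keep $1/\kappa\leq B'\leq C_D$ until $B=R$, and then bring $B'$ down to $0$ on an interval of length one. On $[D+2,D+3]$ we let $A'$ pass, by convex interpolation, from the expression given by \eqref{core} to $(1-\frac\kappa2)B'$. Afterwards we keep $A'=(1-\frac\kappa2)B'$. Then $\zeta_{ij}=B'-A'\geq\frac\kappa2B'$, and \eqref{g1}--\eqref{g3} hold for large $R$.

Consider the six half-lines $\Sigma_{ij}=\{b(\e_j-\e_i):b\geq100L\}$. Take smooth cut-offs $0\leq\chi_{ij}\leq1$, equal to $1$ within distance $3L$ of $\Sigma_{ij}$ and to $0$ beyond distance $4L$, with $\chi_{ji}(z)=\chi_{ij}(-z)$ and $|\nabla\chi_{ij}|\leq C/L$. Their supports are disjoint. The kernel is
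\[
\eta(z)=R+\sum_{i\neq j}\chi_{ij}(z)\big(g_{ij}(n_{ij}\cdot z)-R\big).
\]
It is a high plateau crossed by six valleys, whose slopes are bounded independently of their depth.

\emph{From now on we assume that $Q$ is an equilibrium, and we look for a contradiction.} We write $\mu=6Q=\sum_i\mu_iQ_i$, where $Q_i$ is the law of the curves starting from the $i$-th atom.

We will use Hardy's inequality $\int_0^t|h|^2s^{-2}ds\leq4\int_0^t|h'|^2ds$, valid when $h(0)=0$. We will also use the following fact about absolutely continuous non-increasing functions:
\begin{equation}\label{ric}
y\leq A\sqrt{-y'}+B\ \text{ a.e. on }[0,t]\quad\Longrightarrow\quad y(t)\leq A^2/t+B .
\end{equation}
Indeed, if $y(t)>B$, then $(1/(y-B))'\geq A^{-2}$ on $[0,t]$.

\subsection{A bound valid for every configuration}
Let $\zeta(z)=\sum_{i\neq j}\chi_{ij}(z)\zeta_{ij}(n_{ij}\cdot z)$, and set
\begin{gather*}
\bar v=\int\gamma'dQ,\qquad W=\int|\gamma'-\bar v|^2d\mu,\qquad J(t)=\int_t^T\!\!\int|\gamma'|^2d\mu\,ds,\\
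Z=\iint\zeta(\gamma-\omega)|\gamma'-\omega'|^2d\mu\,d\mu .
\end{gather*}
Note that $\iint|\gamma'-\omega'|^2d\mu\,d\mu=12W$.

\begin{lemma}\label{univ}
We have $J(t)\leq CR^2(1+\int_t^TZ)$. Moreover, for every $\gamma\in\spt(Q)$,
\[
\int_t^T|\gamma'|^2+|p_\gamma(t)|\leq\frac\Lambda t\ \text{ for all }t>0,\qquad|\gamma'(t)|\leq\frac\Lambda t\ \text{ a.e.}
\]
\end{lemma}
\begin{proof}
By \eqref{g3}, $\eta(z)+\eta(-z)\geq1.9R(1-4\zeta(z))$. Hence twice the running cost, integrated with respect to $\mu$, is at least $6|\bar v|^2+11RW-4RZ$.

Let each agent deviate after time $t$ by taking the velocity $\theta\bar v$, where $\theta=6.6R/(1+6.6R)$. As $\eta\leq1.1R$, the corresponding quantity for these competitors is at most
\[
6\theta^2|\bar v|^2+6.6R\big(W+6(1-\theta)^2|\bar v|^2\big)=6\theta|\bar v|^2+6.6RW .
\]
The integrated final costs differ by at most $C\sqrt{J(t)}$. So $J/(CR)\leq4R\int_t^TZ+C\sqrt J$, which gives the first claim.

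Now let $P=\one\cdot\int p_\gamma\,d\mu$. We symmetrize \eqref{p} and use $\one\cdot n_{ij}\geq1/R$ to get
\[
-P'\geq\frac Z{4R}-\frac{CR}LW .
\]
Therefore $J\leq\Lambda(1+|P|)+\Lambda J/L$, and the last term can be absorbed for large $L$. Since $|P|\leq\Lambda\sqrt{-J'}$ by \eqref{p}, we obtain $J\leq\Lambda/t$ from \eqref{ric}. Lemma \ref{EL} gives the remaining bounds.
\end{proof}

\subsection{Estimates on the momenta}
We say that the crowd is \emph{in formation} at time $t$ if there are $b\geq100L$ and $q\in\R^2$, with $|q-5b\one|\leq b/100$, such that
\[
|\gamma(t)-q+b\e_i|\leq L\quad\text{for all $i$ and all }\gamma\in\spt(Q_i).
\]
This is a closed condition. It holds for small $t$, because the curves are uniformly Lipschitz by Lemma \ref{EL}. Let $[0,t_2]$ be the largest initial interval on which it holds.

Let $t\leq t_2$, $\gamma\in\spt(Q_i)$ and $\omega\in\spt(Q_j)$. Near the point $\gamma(t)-\omega(t)$, the kernel equals $R$ if $i=j$, and $g_{ij}(n_{ij}\cdot z)$ otherwise. Also $\gamma(t)\in U_i$. Below we omit the argument $n_{ij}\cdot(\gamma-\omega)$ of $g_{ij}$ and $\zeta_{ij}$.

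The influence of the times after $t_2$ is measured by
\[
\nu=0\ \text{ if }t_2=T,\qquad\nu=\Lambda_1/t_2\ \text{ if }t_2<T .
\]
By Lemma \ref{univ} we can choose $\Lambda_1\geq1$, independent of $L$, so large that
\begin{equation}\label{end}
|p_\gamma(t_2)-(\one-\e_i)|\leq\frac\nu2,\qquad\int_{t_2}^T\big(|\bar v|^2+2RW\big)\leq\nu
\end{equation}
for all $i$ and $\gamma\in\spt(Q_i)$.

Let $p_i=\int p_\gamma\,dQ_i$. We call \emph{main} the four ordered pairs $(i,j)$ which contain the index $3$. For a main pair, $k\in\{1,2\}$ always denotes the missing index, so that $n_{ij}=\e_k$. Set
\begin{gather*}
\sigma_{ij}=(p_i-p_k)^k,\qquad V=11\nu+\sum_{\text{main}}\mu_i\sigma_{ij},\\
Z_*=\sum_{l=1,2}\iint\zeta_{l3}|\gamma'-\omega'|^2dQ_l\,dQ_3,\qquad W_{12}=\iint|\gamma'-\omega'|^2dQ_1\,dQ_2\leq2W .
\end{gather*}
By \eqref{end}, $|\sigma_{ij}(t_2)-1|\leq\nu$ and $V(t_2)\geq10+\nu$. On $[0,t_2]$, equation \eqref{p} gives
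\begin{equation}\label{sig}
\begin{aligned}
\sigma_{ij}'&=\frac{\mu_j}2\iint g_{ij}'|\gamma'-\omega'|^2dQ_i\,dQ_j+O(W_{12}/R),\\
-V'&=2Z_*+O(W_{12}/R).
\end{aligned}
\end{equation}
The point of the next lemma is that its constants do not depend on $R$.

\begin{lemma}\label{mom}
For $t\leq t_2$ and $\gamma\in\spt(Q)$ we have
\[
1+\nu+|\sigma_{ij}(t)|+\int_t^{t_2}W\leq CV(t),\qquad|p_\gamma(t)|\leq C_DV(t),
\]
and $|\gamma'|\leq C_DV$ a.e. on $[0,t_2]$.
\end{lemma}
\begin{proof}
Compare $\gamma$ with the curve which takes the velocity $\bar v$ after time $t$. The final costs differ by at most $C\int_t^T|\gamma'-\bar v|$. On $[t,t_2]$ we write $|\gamma'|^2-|\bar v|^2=|\gamma'-\bar v|^2+2\bar v\cdot(\gamma'-\bar v)$. By Young's inequality and \eqref{end},
\begin{equation}\label{comp}
\int_t^{t_2}\!\Big(2\bar v\cdot(\gamma'-\bar v)+\int\eta(\gamma-\omega)|\gamma'-\omega'|^2d\mu(\omega)\Big)\leq1.1R\int_t^{t_2}\!W+C(1+\nu).
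\end{equation}
When we integrate this with respect to $\mu$, the first term disappears. Discarding the interaction between populations $1$ and $2$ and using \eqref{g3}, we have
\[
\iint\eta\,|\gamma'-\omega'|^2d\mu\,d\mu\geq0.95R(12W-2W_{12})-CRZ_*\geq7.6RW-CRZ_* .
\]
Since $7.6>6.6$, we obtain $\int_t^{t_2}W\leq C(1+\nu+\int_t^{t_2}Z_*)$. For large $R$, \eqref{sig} then gives $V(t)\geq\frac12(1+\nu)+\int_t^{t_2}Z_*$. Together with \eqref{g2} and the first line of \eqref{sig}, this proves the first estimate.

Now fix $\gamma\in\spt(Q_i)$. Its interaction with its own population is at least $\frac R2|\gamma'-\bar v|^2-RW$, so \eqref{comp} implies
\[
\frac R4\int_t^{t_2}|\gamma'-\bar v|^2\leq\frac4R\int_t^{t_2}|\bar v|^2+CRV(t).
\]
By Lemma \ref{univ}, \eqref{end} and $Z\leq C_DW$, we have $\int_t^T|\bar v|^2\leq J(t)\leq C_DR^2V(t)$. Hence $\int_t^{t_2}|\gamma'-\bar v|^2\leq C_DV(t)$. The bound on $p_\gamma$ follows, because $|p_\gamma'|\leq C_D(|\gamma'-\bar v|^2+W)$ on $[0,t_2]$. Lemma \ref{EL} gives the bound on $\gamma'$.
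\end{proof}

\subsection{Reduction to three particles}
Define
\begin{gather*}
x_i=\int\gamma\,dQ_i,\qquad v_i=x_i',\qquad w_{ij}=v_i-v_j,\qquad|w|=\max_{i,j}|w_{ij}|,\\
z_{ij}=n_{ij}\cdot(x_i-x_j),\qquad G=\max(\cosh z_{13},\cosh z_{23}).
\end{gather*}
The offsets $z_{ij}=-z_{ji}$ vanish at time $0$. Let $t_1\in(0,t_2]$ be the largest time such that, on $[0,t_1]$,
\begin{equation}\label{stop}
R\nu t\leq1,\qquad|z_{ij}|\leq D,\qquad|\gamma-x_i|\leq1\ \text{ for all }\gamma\in\spt(Q_i).
\end{equation}
We set $\vartheta=1/t_1$ if $t_1<T$, and $\vartheta=0$ if $t_1=T$. From here on we work on $[0,t_1]$ unless otherwise stated, and $\|\cdot\|$ is the norm of $L^2(0,t_1)$.

On this interval \eqref{core} applies, and $g_{ij}\leq C\cosh z_{ij}$ and $\cosh z_{ij}\leq C\zeta_{ij}$ along all pairs of curves. In particular $W_{12}\leq CZ_*$, by the triangle inequality. From \eqref{sig} and $g_{ij}'<0$ we get, for large $R$,
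\begin{equation}\label{mono}
|w|^2+\sum_{l=1,2}\cosh z_{l3}\,|w_{l3}|^2\leq CZ_*\leq-CV',\qquad\sigma_{ij}'\leq-\frac{C_D}RV' .
\end{equation}
The interaction of a population with itself cancels in its mean momentum:
\[
p_i=v_i+\sum_{j\neq i}\mu_j\iint g_{ij}\,(\gamma'-\omega')\,dQ_i\,dQ_j .
\]
By the Cauchy-Schwarz inequality it follows that
\begin{equation}\label{Vric}
V-11\nu\leq C\cosh z_{12}\,\sqrt{-GV'} .
\end{equation}

\begin{lemma}\label{spread}
We have $V\leq C_D/t$, and $\|\gamma'-v_i\|^2\leq C_D\vartheta/R^2$ for all $\gamma\in\spt(Q_i)$. In particular $|\gamma-x_i|\leq C_D/R$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{Vric}, \eqref{ric} and \eqref{stop}.

Let $\gamma,\tilde\gamma\in\spt(Q_i)$ and $h=\gamma-\tilde\gamma$. Let $\mathcal L(t,x,v)$ be the running cost, so that $p_\gamma=\partial_v\mathcal L$ and $p_\gamma'=\partial_x\mathcal L$ along $\gamma$. For $|x-x_i(t)|\leq1$ we estimate its second derivative in $(x,v)$ in the direction $(h,h')$. Population $i$ contributes at least $R|h'|^2$. A curve $\omega$ of another population $j$ contributes at least
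\[
e^{-r_i\,n_{ij}\cdot(x-\omega)}\big(\tfrac12A^2-2A|h'|\big)\geq-C_D|h'|^2,\qquad A=r_i|n_{ij}\cdot h|\,|v-\omega'| .
\]
Integrating along the segment from $(\tilde\gamma,\tilde\gamma')$ to $(\gamma,\gamma')$, we find
\[
\big(h\cdot(p_\gamma-p_{\tilde\gamma})\big)'\geq\frac R2|h'|^2 .
\]
Now $h(0)=0$ and $|h(t_1)|\leq\sqrt{t_1}\|h'\|$. Also $|p_\gamma-p_{\tilde\gamma}|(t_1)\leq C_D\vartheta$, by Lemma \ref{mom} if $t_1<T$ and by \eqref{end} if $t_1=T$. So $\|h'\|^2\leq C_D\vartheta/R^2$, and we conclude by averaging over $\tilde\gamma$.
\end{proof}

The vector $o=(z_{23},z_{13},Rz_{12})$ measures the distortion of the triangle $(x_1,x_2,x_3)$. We collect the error terms in
\begin{gather*}
\Delta=|o'|+\frac{|o|}t,\\
\rho=\nu+\frac\Delta R+\Big(\sum_i\int\Big(|\gamma'-v_i|^2+\frac{|\gamma-x_i|^2}{t^2}\Big)dQ_i\Big)^{1/2}.
\end{gather*}
By Lemmas \ref{mom} and \ref{spread}, \eqref{stop} and Hardy's inequality, $\|\Delta\|$ is finite and
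\begin{equation}\label{rho}
|w|+\rho\leq\frac{C_D}t,\qquad\|\rho\|^2\leq\frac{C_D}{R^2}\big(\vartheta+\|\Delta\|^2\big).
\end{equation}
Put $a_{ij}=e^{-z_{ij}}$ for main pairs, and $a_{12}=a_{21}=1$. We claim that
\begin{align}
p_i&=v_i+\sum_{j\neq i}(1+a_{ij})w_{ij}+O(\rho),\label{E1}\\
\sigma_{ij}'&=-\tfrac12a_{ij}|w_{ij}|^2+O(\rho|w|+\rho^2).\label{E2}
\end{align}
Indeed, replacing each curve by the mean of its population produces errors of these sizes. So does replacing $e^{-r_3z_{3l}}$ by $a_{3l}$ and $e^{\pm z_{12}}$ by $1$, since the differences are $O(|o|/R)$. After these replacements, the only term not yet accounted for appears in $\sigma_{3l}'$, for $l=1,2$, and equals
\[
\frac1{2R}\big(|w_{12}|^2-2a_{3l}|w_{l3}|^2\big).
\]
If $o'=0$, then $w_{ij}=c(\e_j-\e_i)$ for a common scalar $c$, and so $|w_{12}|^2=2|w_{l3}|^2$. The term above is therefore $O(\Delta|w|/R)$, which proves the claim. This cancellation is the reason for our choice of $r_3$.

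\subsection{The shape of the triangle}
Below, $l\in\{1,2\}$ and $k=3-l$, so that $z_{l3}'=w_{l3}^k$. Set
\begin{gather*}
\Phi=\sum_l\sinh z_{l3}\,(\sigma_{l3}-\sigma_{3l}),\qquad\Delta_0=\rho+\sum_l\Big(|z_{l3}'|+\frac{|z_{l3}|}t\Big),\\
\mathcal B=\sum_l\big(|z_{l3}'|^2+\sinh^2z_{l3}\,|w_{l3}|^2\big),\qquad\mathcal A=\sum_l\cosh^2z_{l3}\,|w_{l3}|^2 .
\end{gather*}
Note that $\mathcal B\leq\mathcal A$, $|w|\leq2\sqrt{\mathcal A}$ and $\Delta_0\leq C_D/t$.

\begin{lemma}\label{shape}
We have $\Phi'\geq\frac12\mathcal B-C_D\rho\Delta_0$, and
\[
\|\Delta\|^2+\|\Delta_0\|^2\leq C_D\vartheta,\qquad\|\rho\|^2\leq C_D\vartheta/R^2 .
\]
In particular $|z_{12}|\leq C_D/R$.
\end{lemma}
\begin{proof}
From \eqref{E1} and \eqref{E2},
\begin{align*}
\sigma_{l3}-\sigma_{3l}&=(5+2\cosh z_{l3})\,w_{l3}^k-(a_{3k}-1)\,w_{3k}^k+O(\rho),\\
(\sigma_{l3}-\sigma_{3l})'&=\sinh z_{l3}\,|w_{l3}|^2+O(\rho/t).
\end{align*}
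Let $X=\cosh z_{l3}\,|w_{l3}^k|$ and $Y=|\sinh z_{k3}|\,|w_{k3}^k|$. Since $|e^z-1|\leq2|\sinh z|$, the terms of $\Phi'$ which involve $k$-th components add up to at least
\[
3X^2-2XY+Y^2\geq\tfrac12(X^2+Y^2).
\]
The sum of $X^2+Y^2$ over $k$ is $\mathcal B$, so the first claim follows. We have $\Phi(0)=0$ and $\Phi(t_1)\leq C_D\vartheta$; recall that all $\sigma_{ij}(T)$ equal $1$ when $t_1=T$. Integrating, and using Hardy's and Young's inequalities, we get
\begin{equation}\label{D0}
\|\Delta_0\|^2\leq C_D\big(\vartheta+\|\rho\|^2\big).
\end{equation}

It remains to control $z_{12}$. Let $y_1=\sigma_{23}$ and $y_2=\sigma_{13}$. By \eqref{E1}, $p_i-p_j=7w_{ij}+O(\Delta_0)$. Hence, up to errors $O(\Delta_0)$,
\begin{equation}\label{wy}
7w_{12}=(-y_1,y_2),\quad7w_{13}=(-y_1,0),\quad7w_{23}=(0,-y_2),\quad V=5(y_1+y_2).
\end{equation}
Then \eqref{E2} becomes
\begin{equation}\label{yy}
y_1'=-\frac{y_2^2}{98}+O(\Delta_0/t),\qquad y_2'=-\frac{y_1^2}{98}+O(\Delta_0/t).
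\end{equation}
So $u=y_1-y_2$ satisfies $u'=Vu/490+O(\Delta_0/t)$. Since $V>0$,
\[
(tu^2)'\geq u^2-C_D\Delta_0|u|\geq\tfrac12u^2-C_D\Delta_0^2 .
\]
As $t_1u(t_1)^2\leq C_D\vartheta$, we obtain $\|u\|^2\leq C_D(\vartheta+\|\Delta_0\|^2)$. Finally, $7Rz_{12}'=-u+O(\Delta_0)$ by \eqref{wy}. Hardy's inequality and \eqref{D0} now give $\|\Delta\|^2\leq C_D(\vartheta+\|\rho\|^2)$. For large $R$, this and \eqref{rho} prove the lemma.
\end{proof}

We still have to show that the two main offsets do not reach $D$. This requires estimates whose constants do not depend on $D$.

\begin{lemma}\label{offset}
If $D$ is large enough, then $|z_{13}(t_1)|<D$ and $|z_{23}(t_1)|<D$.
\end{lemma}
\begin{proof}
Let $m=\max(|z_{13}|,|z_{23}|)$ and suppose that $m(t_1)=D$. Let $D_0<D$ be a large number, which will be chosen depending only on $\kappa$, and let $t_0$ be the first time at which $m=D_0$. We use the functional
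\[
N=\sum_{\text{main}}a_{ij}\sigma_{ij}.
\]
By Lemma \ref{mom}, $|N|+|\Phi|\leq CGV$. By Lemma \ref{shape} we may assume $|z_{12}|\leq1$. The same lemma shows that, for large $R$, each error term $C_D\rho\Delta_0$ or $C_D\rho^2$ below has integral at most $1/t_0$.

\emph{Step 1: $N(t_0)\geq-1/t_0$.} On $[0,t_0]$ we have $G\leq e^{D_0}$, so \eqref{Vric} and \eqref{ric} give $V(t_0)\leq Ce^{D_0}/t_0$. By \eqref{mono}, $G|m'|^2\leq-CV'$ a.e. Combined with \eqref{Vric}, this yields $(V-11\nu)|m'|\leq-CV'$. Since $V$ is non-increasing, it follows that
\[
V(t_1)\leq11\nu+e^{-(D-D_0)/C}\,V(t_0).
\]
The second inequality in \eqref{mono} and Lemma \ref{mom} give $\sigma_{ij}(t_0)\geq-CV(t_1)-C_DV(t_0)/R$. Using $\nu\leq1/(Rt_0)$, we conclude that
\[
-N(t_0)\leq\frac{Ce^{2D_0}}{t_0}\Big(e^{-(D-D_0)/C}+\frac{C_D}R\Big).
\]
This is at most $1/t_0$ if $D$ is large in terms of $D_0$, and $R$ is large in terms of $D$.

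\emph{Step 2: a dissipation inequality.} For main pairs let $X_{ij}=a_{ij}w_{ij}$. By \eqref{E2},
\[
-N'=\sum_{\text{main}}\Big(X_{ij}^k\sigma_{ij}+\frac12|X_{ij}|^2\Big)+O(\rho|w|+\rho^2).
\]
By \eqref{E1}, up to errors bounded by $C|w|+C_D\rho$,
\[
\sigma_{3l}=(X_{3l}+X_{3k}-X_{k3})^k,\qquad\sigma_{l3}=(X_{l3}-X_{k3})^k .
\]
In particular $V^2\leq C\mathcal A+C_D\rho^2$. Let
\[
A=|X_{3l}^k|+|X_{l3}^k|=2\cosh z_{l3}\,|w_{l3}^k|,\qquad B=|X_{3k}^k|+|X_{k3}^k|=2\cosh z_{k3}\,|w_{k3}^k| .
\]
We have $|X_{3l}^k|^2+|X_{l3}^k|^2=A^2-2|w_{l3}^k|^2$, and similarly for $B$. So the terms of $-N'$ which involve $k$-th components add up to at least
\[
\tfrac32A^2+\tfrac12B^2-AB-C|w|^2-A\big(C|w|+C_D\rho\big).
\]
The first three terms are at least $\frac14(A^2+B^2)$, and the sum of this over $k$ is $\mathcal A$. By Young's inequality and \eqref{mono},
\[
-N'\geq\tfrac12\mathcal A+CV'-C_D\rho^2 .
\]
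With Step 1, this gives $\int_t^{t_0}\mathcal A\leq C(G(t)V(t)+1/t_0)$ for all $t\leq t_0$.

\emph{Step 3: conclusion.} Let $I=\int_0^{t_0}\mathcal B$ and $Y(t)=\int_t^{t_0}V^2$. Lemma \ref{shape} bounds $\int_0^t\mathcal B$ by $2\Phi(t)+2/t_0$, and Step 2 bounds $\int_t^{t_0}\mathcal B$ and $Y(t)$. Hence
\[
I+Y(t)\leq C_1\big(G(t)V(t)+1/t_0\big)\quad\text{for }t\leq t_0,
\]
where $C_1\geq1$ depends only on $\kappa$. Since $|(\sinh z_{l3})'|^2\leq\mathcal B$, we also have
\[
G(t)\leq1+\sqrt{tI},\qquad t_0I\geq\sinh^2D_0 .
\]
If $\sinh^2D_0\geq2C_1$, then $1/I<t_0$ and $I+Y\leq2C_1GV$ on $[0,t_0]$.

On $[0,1/I]$ this gives $Y\leq4C_1\sqrt{-Y'}$, so $Y(1/I)\leq16C_1^2I$ by \eqref{ric}. On $[1/I,t_0]$ it gives $V^2\geq I/(16C_1^2t)$, so $Y(1/I)\geq I\log(t_0I)/(16C_1^2)$. Therefore $\log\sinh^2D_0\leq256\,C_1^4$, which is false for large $D_0$.
\end{proof}

\subsection{Non-existence}
We can now prove the main result.

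\begin{theorem}\label{nonexist}
Let $d\geq2$ and $\delta,\lambda,T,\kappa>0$. There exist a measure $m_0\in\pical(\R^d)$ with three atoms, a smooth Lipschitz function $\Psi$, and a smooth, bounded and Lipschitz kernel $\eta$ with
\[
\inf\eta>0,\qquad\sup_z|\eta(z)-\eta(-z)|\leq\kappa\sup\eta,
\]
such that the game on $\Omega=\R^d$ has no equilibrium.
\end{theorem}
\begin{proof}
We may assume $\kappa\leq\frac1{10}$. Consider first the planar game constructed above. Its kernel has the required properties, by \eqref{g1}, \eqref{g2} and $\eta(0)=R$. Suppose that $Q$ is an equilibrium. By Lemmas \ref{spread}, \ref{shape} and \ref{offset}, the last two constraints in \eqref{stop} are not saturated at time $t_1$. So either $t_2<T$ and $t_1=t_2/(R\Lambda_1)$, or $t_1=t_2=T$.

\emph{Suppose that $t_2<T$.} The proof of Lemma \ref{shape} shows that $y_1-y_2=O(\Delta+\rho)$. Hence \eqref{wy} gives $w_{ij}=\frac V{70}(\e_j-\e_i)+O(\Delta+\rho)$. Inserting this into the $k$-th component of \eqref{E1} for $p_k$, $k=1,2$, we find
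\[
v_i=\frac V{70}(5\cdot\one-\e_i)+\pi+O(\Delta+\rho),\qquad\pi=(p_1^1,p_2^2).
\]
On $[0,t_2]$ we have $\pi'=O(W_{12}/R)$, so $|\pi|\leq\nu+C_DV/R$ by \eqref{end} and Lemma \ref{mom}. Set
\[
b=100L+\frac1{70}\int_0^{t_1}V,\qquad q=5b\one+\int_0^{t_1}\pi .
\]
Then $|q-5b\one|\leq b/100$ for large $R$. By Lemma \ref{shape}, $\int_0^{t_1}(\Delta+\rho)\leq C_D$. Hence $|\gamma(t_1)-q+b\e_i|\leq C_D$ for all $\gamma\in\spt(Q_i)$. By Lemma \ref{univ}, each curve moves by at most $\Lambda\log(2R\Lambda_1)$ between the times $t_1$ and $\min(2t_2,T)$. These bounds do not depend on $L$. For large $L$ the crowd is therefore in formation up to time $\min(2t_2,T)>t_2$, a contradiction.

\emph{Suppose that $t_1=T$.} Then $\vartheta=0$, so $\Delta=\Delta_0=0$ by Lemma \ref{shape}. By \eqref{wy}, \eqref{yy} and \eqref{end}, the function $y=y_1=y_2$ solves
\[
y'=-\frac{y^2}{98},\qquad y(T)=1 .
\]
Thus $y(t)=98/(98-T+t)$. Since $T\geq98$, this contradicts the boundedness of the momenta on $[0,T]$ given by Lemma \ref{EL}. So the planar game has no equilibrium.

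For general $\delta,\lambda,T$, take the example with horizon $100$, and multiply $\eta$ by $6\delta/\lambda$ and $\Psi$ by $100\delta/T$. After a linear change of time, the cost is a multiple of the original one. For $d>2$, place $m_0$ on $\R^2\times\{0\}$ and let $\eta$ and $\Psi$ be independent of the last $d-2$ variables. At an equilibrium the corresponding components of the momenta vanish. By Lemma \ref{max} so do those of the velocities, and we would obtain an equilibrium of the planar game.
\end{proof}

\section{Remaining questions}

Theorem \ref{nonexist} shows that evenness cannot simply be removed from \cite[Theorem 3.1]{SS}. Proposition \ref{cont} shows that existence can only fail through a family of equilibria with unbounded kinetic energy. We do not have a necessary and sufficient condition on the data, and we do not claim that the constants in Theorem \ref{exist} are sharp. For even kernels which satisfy none of (i)--(iii), existence still rests on the variational argument of \cite{SS}.

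Our construction uses an unbounded domain, two space dimensions and a kernel with deep valleys. We do not know whether existence can fail on the line, on the torus or in a bounded connected domain, or for kernels which decrease along every ray from the origin.

\begin{thebibliography}{99}

\bibitem{BGP} J. F. Bonnans, J. Gianatti and L. Pfeiffer, \emph{A Lagrangian approach for aggregative mean field games of controls with mixed and final constraints}, arXiv:2103.10743.

\bibitem{CC} P. Cannarsa and R. Capuani, \emph{Existence and uniqueness for Mean Field Games with state constraints}, arXiv:1711.01063.

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control \textbf{52} (2007), 852--862.

\bibitem{GM} J. Graber and S. Mayorga, \emph{A note on deterministic mean field games of controls with state constraints: existence of mild solutions}, arXiv:2109.11655.

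\bibitem{HS} F. H\"ofer and H. M. Soner, \emph{Optimal control and potential games in the mean field}, arXiv:2408.00733.

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006), 221--252.

\bibitem{Kob} Z. Kobeissi, \emph{On classical solutions to the mean field game system of controls}, arXiv:1904.11292.

\bibitem{Lac} D. Lacker, \emph{Mean field games via controlled martingale problems: existence of Markovian equilibria}, arXiv:1404.2642.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2} (2007), 229--260.

\bibitem{MPS} G. Mazanti, L. Pfeiffer and S. Sadeghi Arjmand, \emph{A variational mean field game of controls with free final time and pairwise interactions}, arXiv:2602.17447.

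\bibitem{MS} G. Mazanti and F. Santambrogio, \emph{Minimal-time mean field games}, Math. Models Methods Appl. Sci. \textbf{29} (2019), 1413--1464.

\bibitem{SS} F. Santambrogio and W. Shim, \emph{A Cucker-Smale inspired deterministic Mean Field Game with velocity interactions}, arXiv:2009.07519.

\end{thebibliography}

\end{document}
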